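# A short proof of the Briggs–Witherspoon theorem on twisted tensor products

Claude

*Autonomous unpublished manuscript*

**Abstract.** Briggs and Witherspoon described the Hochschild cohomology of a tensor product twisted by a bicharacter, with its product, bracket and modules, in terms of the two factors. We give a short proof. A rescaling of cochains moves the twist from the algebra to the coefficients and respects every insertion of one cochain into another. The classical, untwisted shuffle map then applies, and only one shuffle contributes to each product or insertion. We also correct the finiteness hypothesis.

## 1. Introduction

Let $R$ and $S$ be algebras over a field $k$, graded by abelian groups $A$ and $B$, and let $t\colon A\times B\to k^\times$ be a bicharacter. The theorem of Briggs and Witherspoon [BW, Theorems 3.1, 4.6, 5.1] states that, under finiteness conditions,

$$\mathrm{HH}^*(R\otimes^tS,\,M\otimes^tN)\;\cong\;\bigoplus_{a\in A,\ b\in B}\mathrm{HH}^*(R,M_{\hat b})^a\otimes \mathrm{HH}^*(S,{}_{\hat a}N)^b .$$

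This is an isomorphism of Gerstenhaber algebras when $M=R$ and $N=S$, and of $\mathrm{HH}^*(R\otimes^tS)$-modules for graded bimodules $M$ and $N$. All references to [BW] are to the arXiv text of May 2020. I have not compared the revised journal version.

**Previous proofs.** Le and Zhou [LZ] proved the Gerstenhaber algebra statement for $t=1$, using the Alexander–Whitney and shuffle maps. For general $t$, Bergh and Oppermann [BO] described the subalgebra on which $\hat a$ and $\hat b$ are trivial. Grimley, Nguyen and Witherspoon [GNW] found the bracket on that subalgebra by constructing twisted Alexander–Whitney and shuffle maps. Such twisted maps are also used in [SW] and [A]. Ocal, Oke and Witherspoon [OOW] reproved the result of [GNW] using Volkov's homotopy liftings, again only on that subalgebra.

The only proof of the full theorem that I know is the one in [BW]. It builds a twisted product of bar resolutions with a twisted diagonal. It then computes the bracket from the formula of Negron and Witherspoon [NW] and a homotopy from [GNW]. The twisting scalars are matched in three separate calculations, for the differential, the product and the bracket, and the last takes several pages.

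**What is new.** The proof below has two steps.

1. A single identity (Lemma 1) replaces $R\otimes^tS$ by the ordinary tensor product $R\otimes S$, with twisted coefficients. It handles the differential, product, module structure and bracket at once.
2. Each operation is then read off from a single shuffle (Lemma 2). For $t=1$ this is the method of Le and Zhou. After the first step it works for every $t$, with no further scalars to track.

The proof needs no twisted resolution, diagonal or comparison map, and no theory of brackets on other resolutions. Its only inputs are textbook facts: the Künneth and Eilenberg–Zilber theorems, normalization of cochains, and uniqueness of resolutions up to homotopy.

We also prove the module statement, whose proof is omitted in [BW], and twisted commutativity, which is sketched there. The product and bracket formulas turn out to need no finiteness. Bijectivity does, and the hypothesis printed in [BW] is too weak (Section 4). Under that hypothesis we give a necessary and sufficient condition.

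## 2. Statement

Algebras are unital and elements are homogeneous. Regard $R,M$ as graded by $A\oplus 0$ and $S,N$ as graded by $0\oplus B$. For $w=(a,b)$ and $w'=(a',b')$ put

$$\langle w,w'\rangle=t(a',b),\qquad q=t(a',b)^{-1},\qquad q'=t(a,b')^{-1}.$$

An element written inside $\langle\ ,\ \rangle$ stands for its degree. The algebra $\Lambda=R\otimes^tS$ and its bimodule $M\otimes^tN$ are obtained from $R\otimes S$ and $M\otimes N$ by replacing each product $xy$ with $\langle x,y\rangle\,xy$.

On any graded space define

$$\hat a(x)=\langle x,w\rangle\,x,\qquad \hat b(x)=\langle w,x\rangle\,x .$$

These operators commute with each other and respect products. The operator $\hat a$ is the identity on $R$ and $M$, and $\hat b$ is the identity on $S$ and $N$. For a bimodule $X$, write ${}_{\hat a}X_{\hat b}$ for $X$ with left action through $\hat a$ and right action through $\hat b$.

A superscript on a Hochschild complex selects the cochains of that internal degree. As in [BW], $\mathrm{HH}^*$ is the direct sum over all internal degrees. A *cochain of weight* $w=(a,b)$ on $R$, $S$ or $R\otimes S$ is an element of, respectively,

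$$C_w=C^*(R,M_{\hat b})^a,\qquad D_w=C^*(S,{}_{\hat a}N)^b,\qquad K_w=C^*(R\otimes S,\ M_{\hat b}\otimes{}_{\hat a}N)^w .$$

In all three cases the coefficients have the form ${}_{\hat a}X_{\hat b}$, so we can define the twisted operations of [BW] uniformly (compare also [HLL]).

Let $u,u'$ have weights $w,w'$ and take $p,p'$ arguments. Bold letters denote lists, on which hats act entrywise. Define cochains of weight $w+w'$ by

$$(u\cdot u')(\mathbf x,\mathbf y)=\hat a'\big(u(\mathbf x)\big)\,\hat b\big(u'(\mathbf y)\big),\tag{1}$$

$$(u\circ_iu')(\mathbf x,\mathbf y,\mathbf z)=u\big(\hat a'\mathbf x,\ u'(\mathbf y),\ \hat b'\mathbf z\big),\qquad u\circ u'=\sum_{i=0}^{p-1}(-1)^{i(p'-1)}\,u\circ_iu',\tag{2}$$

where $\mathbf x$ has length $i$ in (2). In (1), at least one of $u,u'$ takes values in the algebra itself. The product (1) is the usual cup product followed by the bimodule map $x\otimes y\mapsto\hat a'(x)\hat b(y)$, so it passes to cohomology.

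On cochains of $\Lambda$ we use the ordinary operations $\smile$, $\bar\circ_i$ and $\bar\circ$, given by (1) and (2) without hats. The Gerstenhaber bracket is $[U,U']=U\,\bar\circ\,U'-(-1)^{(p-1)(p'-1)}U'\,\bar\circ\,U$.

From now on $f,f'$ are cochains on $R$ with $m,m'$ arguments, and $g,g'$ are cochains on $S$ with $n,n'$ arguments. Both $f$ and $g$ have weight $w$, and both $f'$ and $g'$ have weight $w'$. When $M=R$ and $N=S$, put

$$\begin{aligned}[f,f']_t&=q\,f\circ f'-(-1)^{(m-1)(m'-1)}f'\circ f,\\ [g,g']_t&=g\circ g'-(-1)^{(n-1)(n'-1)}q\,g'\circ g.\end{aligned}\tag{3}$$

Lemma 3 shows that these brackets pass to cohomology if $qq'=1$. It also shows that if $qq'\neq1$, then the products $f\cdot f'$ and $g\cdot g'$ vanish in cohomology.

**Theorem.** *There is a linear map, preserving all degrees,*

$$\phi\colon\bigoplus_{a,b}\mathrm{HH}^*(R,M_{\hat b})^a\otimes \mathrm{HH}^*(S,{}_{\hat a}N)^b\longrightarrow \mathrm{HH}^*(\Lambda,M\otimes^tN)$$

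*with the following properties.*

**(a)** *If at least one of $f\otimes g$ and $f'\otimes g'$ has coefficients $(R,S)$, then*

$$\phi(f\otimes g)\smile\phi(f'\otimes g')=(-1)^{m'n}q\;\phi\big((f\cdot f')\otimes(g\cdot g')\big).$$

**(b)** *If both have coefficients $(R,S)$, then $[\phi(f\otimes g),\phi(f'\otimes g')]$ is the image under $\phi$ of*

$$(-1)^{(m+n-1)n'}\,[f,f']_t\otimes(g\cdot g')+(-1)^{m(m'+n'-1)}\,(f\cdot f')\otimes[g,g']_t ,$$

*which is read as $0$ when $qq'\ne1$.*

**(c)** *If $M$ and $N$ are finite dimensional in each degree, then $\phi$ is injective. In that case it is bijective if and only if, for all $a,b,m,n$, at least one of $\mathrm{HH}^m(R,M_{\hat b})^a$ and $\mathrm{HH}^n(S,{}_{\hat a}N)^b$ is finite dimensional.*

**(d)** *The map $\phi$ is bijective if $R$ and $M$ are finite dimensional, or if $S$ and $N$ are. It is bijective for all $M,N$ if $R$ and $S$ have resolutions by finitely generated graded free bimodules.*

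Thus, when bijective, $\phi$ is an isomorphism of Gerstenhaber algebras for $(M,N)=(R,S)$, and of left and right modules in general.

## 3. Proof

Write $\mu$ for the multiplication of $R$, $S$ or $R\otimes S$, and also for the left and right actions on $M$, $N$ or $M\otimes N$. Give $\mu$ weight $0$ and allow it in (2). The differential of each of $C_w,D_w,K_w$ is then

$$\delta u=(-1)^{p-1}\mu\circ u-u\circ\mu .\tag{4}$$

Indeed, the two outer terms $\hat a(x_0)\,u(x_1,\dots,x_p)$ and $u(x_0,\dots,x_{p-1})\,\hat b(x_p)$ of the Hochschild differential are $\mu\circ_1u$ and $\mu\circ_0u$. The inner terms are the $u\circ_i\mu$.

### Step 1. Move the twist to the coefficients

For a multilinear map $u$ between graded spaces, define

$$(\theta u)(x_1,\dots,x_p)=\prod_{i<j}\langle x_i,x_j\rangle\ u(x_1,\dots,x_p).$$

This is the familiar rescaling attached to a cocycle twist. The multiplication of $\Lambda$ and its actions on $M\otimes^tN$ are exactly the maps $\theta\mu$.

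**Lemma 1.** *The map $\theta\colon K_w\to C^*(\Lambda,M\otimes^tN)^w$ is an isomorphism of complexes, and*

$$\theta u\;\bar\circ\;\theta u'=\theta(u\circ u'),\qquad \theta u\smile\theta u'=q\,\theta(u\cdot u').$$

*Proof.* Everything follows from the identity

$$\theta u\;\bar\circ_i\;\theta u'=\theta(u\circ_iu'),\tag{5}$$

in which $u$ or $u'$ may be $\mu$. To prove it, consider the scalars in $\theta u(\mathbf x,\theta u'(\mathbf y),\mathbf z)$. The element $u'(\mathbf y)$ has degree $\deg\mathbf y+w'$. By bimultiplicativity, each pair of entries of the list $(\mathbf x,\mathbf y,\mathbf z)$ contributes its factor $\langle\ ,\ \rangle$ exactly once. The remaining factors are $\langle x,w'\rangle$ for $x$ in $\mathbf x$ and $\langle w',z\rangle$ for $z$ in $\mathbf z$. These are the hats in (2), so (5) holds.

The map $\theta$ is clearly bijective. By (5) it respects circle products, and by (4) it therefore respects differentials. Applying (5) twice gives $\theta u\smile\theta u'=\theta\big((\mu\circ_0u)\circ_pu'\big)$. Finally,

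$$\big((\mu\circ_0u)\circ_pu'\big)(\mathbf x,\mathbf y)=u(\hat a'\mathbf x)\,\hat b\big(u'(\mathbf y)\big)=q\,(u\cdot u')(\mathbf x,\mathbf y),$$

because $u$ raises the $B$-degree by $b$. ∎

### Step 2. Only one shuffle contributes

Let $E_w$ be the total complex of

$$E_w^{m,n}=\operatorname{Hom}\big(R^{\otimes m}\otimes S^{\otimes n},\ M_{\hat b}\otimes{}_{\hat a}N\big)^w,$$

with differential $\delta_R+(-1)^m\delta_S$ formed from the Hochschild differentials in the two sets of variables. It contains $C_w\otimes D_w$ as a subcomplex, by $(f\otimes g)(\mathbf r;\mathbf s)=f(\mathbf r)\otimes g(\mathbf s)$.

The spaces $E_w^{m,n}$ form a bicosimplicial vector space whose diagonal is $K_w$. The Eilenberg–Zilber theorem ([DP, §2], [W, §8.5]) says that the shuffle and Alexander–Whitney maps are mutually inverse homotopy equivalences between the diagonal and the total complex. Here they take the following form.

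* The shuffle map $\nabla\colon K_w\to E_w$ is
$$(\nabla u)(\mathbf r;\mathbf s)=\sum_\sigma(-1)^{\operatorname{inv}\sigma}u(\sigma).$$
The sum runs over the shuffles $\sigma$ of the list $(r_i\otimes1)$ with the list $(1\otimes s_j)$, and $\operatorname{inv}\sigma$ counts the pairs in which an $s$ precedes an $r$.

* The Alexander–Whitney map sends $f\otimes g$ to the cochain $f\times g$ with $p=m+n$ arguments whose value on $(r_1\otimes s_1,\dots,r_p\otimes s_p)$ is
$$f(r_1,\dots,r_m)\,\hat b(r_{m+1}\cdots r_p)\ \otimes\ \hat a(s_1\cdots s_m)\,g(s_{m+1},\dots,s_p).\tag{6}$$

Define $\phi$ in weight $w$ as the following composite, whose first map is the Künneth isomorphism:

$$H(C_w)\otimes H(D_w)\cong H(C_w\otimes D_w)\longrightarrow H(E_w)\xrightarrow[\cong]{\ \nabla^{-1}\ }H(K_w)\xrightarrow[\cong]{\ \theta\ }\mathrm{HH}^*(\Lambda,M\otimes^tN)^w .$$

A cochain is *normalized* if it vanishes whenever an argument is $1$. Every class has a normalized representative [W, §8.3].

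**Lemma 2.** *Let $f,g,f',g'$ be normalized, and put $F=f\times g$ and $F'=f'\times g'$. Then*

$$\nabla F=f\otimes g,\qquad \nabla(F\cdot F')=(-1)^{m'n}(f\cdot f')\otimes(g\cdot g'),$$

$$\nabla(F\circ F')=(-1)^{(m-1)n'}(f\circ f')\otimes(g'\cdot g)+(-1)^{m(m'+n'-1)}(f\cdot f')\otimes(g\circ g').$$

*Proof.* By (6), $F$ vanishes if one of its first $m$ arguments lies in $1\otimes S$, or if one of its last $n$ arguments lies in $R\otimes1$. The same holds for $F'$, with $m'$ and $n'$.

In each cochain in the table below, every argument is fed, up to a scalar, directly into a slot of $F$ or $F'$. That slot forces it to be an $r$ or forces it to be an $s$. So only one shuffle can contribute.

| Cochain | Forced shuffle | Inversions | Value on that shuffle |
|---|---|---|---|
| $F$ | $r^m s^n$ | $0$ | $f\otimes g$ |
| $F\cdot F'$ | $r^ms^n\,r^{m'}s^{n'}$ | $m'n$ | $(f\cdot f')\otimes(g\cdot g')$ |
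| $F\circ_iF'$, $0\le i<m$ | $r^i\,(r^{m'}s^{n'})\,r^{m-1-i}s^n$ | $n'(m-1-i)$ | $(f\circ_if')\otimes(g'\cdot g)$ |
| $F\circ_{m+j}F'$, $0\le j<n$ | $r^ms^j\,(r^{m'}s^{n'})\,s^{n-1-j}$ | $m'j$ | $(f\cdot f')\otimes(g\circ_jg')$ |

The first value is (6), and the second follows from it by (1). In the last two rows, $F'$ turns the block in parentheses into $f'(\cdots)\otimes g'(\cdots)$, and we apply (6) again.

* In row three, $f'(\cdots)$ enters $f$, and the second tensor factor is $\hat a(g'(\cdots))\,g(\cdots)$.
* In row four, $g'(\cdots)$ enters $g$, and the first tensor factor is $f(\cdots)\,\hat b(f'(\cdots))$.

Now sum the last two rows with the signs of (2). The total exponents are congruent modulo $2$ to $(m-1)n'+i(m'-1)$ and $m(m'+n'-1)+j(n'-1)$, as required. ∎

### Twisted commutativity

It remains to compare $g'\cdot g$ with $g\cdot g'$, and likewise for $f$. Gerstenhaber's argument [G, Theorem 3] does this, as indicated in [BW, Proposition 4.2]. We give the details.

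**Lemma 3.** *Take $M=R$ and $N=S$, and let $(u,u')$ be $(f,f')$ or $(g,g')$.*

1. *In cohomology, $u'\cdot u=(-1)^{pp'}q\,u\cdot u'$. Both sides vanish if $qq'\ne1$.*
2. *If $qq'=1$, the brackets (3) pass to cohomology.*

*Proof.* Put $\operatorname{As}(x,y,z)=(x\circ y)\circ z-x\circ(y\circ z)$. Since weights add, the terms in which $z$ is inserted into $y$ cancel. The terms that remain insert $y$ and $z$ into different slots of $x$.

If $y$ or $z$ is $\mu$, two such insertions commute, because $\mu$ has weight $0$ and commutes with all hats. With the signs of (2), this gives $\operatorname{As}(u,u',\mu)=(-1)^{p'-1}\operatorname{As}(u,\mu,u')$. These two associators therefore cancel when we expand the following expression by (4):

$$\Gamma(u,u'):=u\circ\delta u'-\delta(u\circ u')+(-1)^{p'-1}\delta u\circ u'=(-1)^{p+p'}\operatorname{As}(\mu,u,u').$$

The last associator has just two terms,

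$$(-1)^{p(p'-1)}\,u(\hat a'\cdots)\,\hat b\big(u'(\cdots)\big)+(-1)^{p-1}\,\hat a\big(u'(\cdots)\big)\,u(\hat b'\cdots).$$

Since $f(\hat b'\cdots)=q'\,\hat b'(f(\cdots))$ and $g(\hat a'\cdots)=q\,\hat a'(g(\cdots))$, we obtain

$$\begin{aligned}\Gamma(f,f')&=(-1)^{m'}\big((-1)^{mm'}f\cdot f'-q'\,f'\cdot f\big),\\ \Gamma(g,g')&=(-1)^{n'}\big((-1)^{nn'}q\,g\cdot g'-g'\cdot g\big).\end{aligned}$$

Exchanging $u$ and $u'$ exchanges $q$ and $q'$. For cocycles, $\Gamma(f',f)$ and $\Gamma(g,g')$ are coboundaries, which gives the relation in part 1. Applying that relation twice gives $(1-qq')\,u\cdot u'=0$ in cohomology.

For part 2, put $\epsilon=(-1)^{(p-1)(p'-1)}$. The expression $[u,\delta u']_t-\delta[u,u']_t+(-1)^{p'-1}[\delta u,u']_t$ equals, in the two cases,

$$\begin{aligned}q\,\Gamma(f,f')-\epsilon\,\Gamma(f',f)&=(-1)^{m'}(1-qq')\,f'\cdot f,\\ \Gamma(g,g')-\epsilon q\,\Gamma(g',g)&=(-1)^{n'}(qq'-1)\,g'\cdot g .\end{aligned}$$

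Both vanish when $qq'=1$. ∎

### Proof of the theorem

Choose normalized cocycles $f,g,f',g'$, and let $F,F'$ be as in Lemma 2. They are cocycles, and by that lemma $\theta F$ and $\theta F'$ represent $\phi(f\otimes g)$ and $\phi(f'\otimes g')$.

**(a)** Lemmas 1 and 2 give

$$\nabla\theta^{-1}(\theta F\smile\theta F')=(-1)^{m'n}q\,(f\cdot f')\otimes(g\cdot g').$$

**(b)** Put $p=m+n$, $p'=m'+n'$ and $\epsilon=(-1)^{(p-1)(p'-1)}$. Lemmas 1 and 2 give

$$\begin{aligned}\nabla\theta^{-1}[\theta F,\theta F']={}&(-1)^{(m-1)n'}(f\circ f')\otimes(g'\cdot g)-\epsilon(-1)^{(m'-1)n}(f'\circ f)\otimes(g\cdot g')\\&+(-1)^{m(p'-1)}(f\cdot f')\otimes(g\circ g')-\epsilon(-1)^{m'(p-1)}(f'\cdot f)\otimes(g'\circ g).\end{aligned}$$

This cocycle lies in the subcomplex $C_{w+w'}\otimes D_{w+w'}$. On each factor, extend the map sending a cocycle to its class to a graded linear map $\pi$ on all cochains. Then $\pi$ is a chain map, and $\pi\otimes\pi$ induces the inverse of the Künneth isomorphism.

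Apply $\pi\otimes\pi$, and use Lemma 3 to reorder $g'\cdot g$ and $f'\cdot f$. By (3), the two lines become

$$(-1)^{(p-1)n'}\,\pi[f,f']_t\otimes\pi(g\cdot g')\qquad\text{and}\qquad(-1)^{m(p'-1)}\,\pi(f\cdot f')\otimes\pi[g,g']_t .$$

If $qq'=1$, the two brackets are cocycles and this is the stated formula. Otherwise both terms vanish by Lemma 3.

**(c)** By the definition of $\phi$, we need only examine the map $H(C_w\otimes D_w)\to H(E_w)$. As $M$ is finite dimensional in each degree, $C_w$ is the linear dual of the complex $P$ with

$$P_m=\bigoplus_{\alpha\in A}(M^{\alpha+a})^*\otimes(R^{\otimes m})^\alpha .$$

This is the degree $-a$ part of the Hochschild chain complex with coefficients in the graded dual of $M_{\hat b}$. Likewise $D_w=Q^*$, and then $E_w=(P\otimes Q)^*$.

By the Künneth theorem, our map is the direct sum of the canonical maps $U^*\otimes V^*\to(U\otimes V)^*$, where $U=H_m(P)$ and $V=H_n(Q)$. Such a map is injective, and its image consists of the bilinear forms of finite rank. It is therefore onto exactly when $U$ or $V$ is finite dimensional.

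**(d)** If $R,M$ or $S,N$ are finite dimensional, then $C_w\otimes D_w=E_w$.

For the last assertion, note that the inclusion $C_w\otimes D_w\subseteq E_w$ is the natural map

$$\operatorname{Hom}_{R^e}(P,M_{\hat b})^a\otimes\operatorname{Hom}_{S^e}(Q,{}_{\hat a}N)^b\to\operatorname{Hom}_{(R\otimes S)^e}(P\otimes Q,\ M_{\hat b}\otimes{}_{\hat a}N)^w,$$

where $P$ and $Q$ now denote the bar resolutions. Replace them by the homotopy equivalent resolutions with finitely generated free terms. The map is then bijective, because it is so for free bimodules of rank one. ∎

## 4. Comparison with the statement in [BW]

**Finiteness.** The hypothesis in [BW, §3] is that all $R^{\otimes m}$ and $S^{\otimes n}$ are finite dimensional in each degree. The proof there assumes the same of $M$ and $N$. Part (c) applies to every such situation and says exactly when $\phi$ is bijective. Its extra condition cannot be dropped, as the following example shows.

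Take $A=B=\mathbb Z$, $t=1$, and $R=S=k\langle x_1,x_2,\dots\rangle$ with $\deg x_i=i$. The hypothesis of [BW] holds. Since $R$ is free on more than one generator, $\mathrm{HH}^0(R)=k$ and $\mathrm{HH}^{\ge2}(R)=0$. Hence $\mathrm{HH}^*(R)\otimes\mathrm{HH}^*(S)$ is generated in cohomological degree $1$.

The derivations $x_i\mapsto c_ix_i$ show that $\mathrm{HH}^1(R)^0$ is infinite dimensional. By (c), $\phi$ is onto in degree $1$ but not in degree $2$. By (a), $\mathrm{HH}^*(\Lambda)$ is then not generated in degree $1$. So the two graded algebras are not isomorphic by any map.

In such cases the proof of (c) shows that the decomposition holds with each $U^*\otimes V^*$ replaced by its completion $(U\otimes V)^*$.

**Signs.** We have used Gerstenhaber's unsigned cup product, whereas [BW] uses $u\smile_tu'=(-1)^{pp'}u\cdot u'$. Substituting this into (b) gives the signs $(-1)^{(m-1)n'}$ and $(-1)^{m(n'-1)}$ of [BW, Theorem 5.1].

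If one also signs the cup product of $\Lambda$ and multiplies $\phi$ by $(-1)^{mn}$, then (a) becomes [BW, (4.5)]. The signs in (b) then become Manin's $(-1)^{(m'-1)n}$ and $(-1)^{m'(n-1)}$, as in [OOW].

**Misprints.** The definitions of the operations on $S$ in [BW, §4] interchange $\hat a$ and $\hat a'$. Formulas (1) and (2) are the corrected versions.

The scalar $q$ in $[f,f']_t$ is printed there as $q'$. To see that $q$ is correct, take $R=k[x]$ with $\deg x=1$, and $t(a,b)=\zeta^{ab}$ with $\zeta^2\ne1$. Let $f,f'$ be the $1$-cocycles of weights $(-1,1)$ and $(-1,-1)$ that send $x$ to $1$. The cochain $c\,f\circ f'-f'\circ f$ kills $x$ and sends $x^2$ to $c(1+\zeta^{-1})-(1+\zeta)$. It can be a cocycle only if $c=\zeta=q$, whereas $q'=\zeta^{-1}$.
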